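\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\de}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\id}{{\sf id}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Loewner equation without completeness]{Evolution families and
the Loewner equation beyond complete hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Loewner equation puts evolution families and Herglotz
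vector fields of any order $d\in[1,+\infty]$ in one-to-one correspondence
on every $n$-dimensional complex manifold which carries a normal
holomorphic map of rank at least $n-1$. This covers all taut manifolds,
all bounded domains in $\C^n$, and all manifolds with $n-1$ independent
bounded holomorphic functions. The correspondence was previously known
for complete hyperbolic manifolds. The bound $n-1$ is sharp. We also show
that, on any Kobayashi hyperbolic manifold, the regularity in time of an
evolution family has to be checked at $n+1$ points only.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The differential equation which Loewner \cite{Loewner} attached to slit
mappings in 1923 presents a two-parameter family of conformal self-maps
of the unit disc $\D$ as the flow of a time-dependent vector field. These
maps fix an interior point in Loewner's radial equation, and a boundary
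point in the chordal equation of Schramm \cite{Schramm}.

Bracci, Contreras and D\'iaz-Madrigal \cite{BCD1} showed that no fixed
point is needed, and gave the theory a form which makes sense on any
complex manifold $M$. On one side there are the {\sl evolution families of
order $d$}. These are families $(\vp_{s,t})_{0\le s\le t}$ of holomorphic
self-maps of $M$, with $\vp_{s,s}=\id$ and
$\vp_{s,t}=\vp_{u,t}\circ\vp_{s,u}$, which move with speed locally in
$L^d$ (Definition \ref{def-ef}). On the other side there are the {\sl
Herglotz vector fields of order $d$}. These are time-dependent holomorphic
vector fields $G(z,t)$, locally in $L^d$ with respect to $t$, such that
$G(\cdot,t)$ generates a semigroup of self-maps of $M$ for almost every
$t$ (Definition \ref{def-vf}). The main theorem of \cite{BCD1} says that,
for $M=\D$, the {\sl Loewner equation}
\begin{equation}\label{ode}
\frac{\de\vp_{s,t}(z)}{\de t}=G(\vp_{s,t}(z),t)
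\quad\text{for a.e. }t\ge s\qquad(z\in M,\ s\ge0)
\end{equation}
is a bijection between the two classes.

In \cite{BCD2} the same authors treated complete hyperbolic manifolds
whose Kobayashi distance is $C^1$ off the diagonal, the passage from
families to vector fields being limited to $d=\infty$. Hamada, Kohr and
Muir \cite{HKM} obtained all orders in the unit ball. Arosio and Bracci
\cite[Theorem 1.5]{AB} then proved the correspondence for all orders on
all complete hyperbolic manifolds. To our knowledge, this is the most
general result available.

In \cite{BCD1, BCD2, AB} completeness is what keeps the trajectories
inside $M$. The flow does not increase the Kobayashi distance, so a
trajectory which leaves $M$ would stay at bounded distance from one which
does not. This gives no contradiction in an incomplete manifold, such as a
bounded domain which is not pseudoconvex. Indeed, the local flow of
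$G(z)=-z$ on the unit ball of $\C^2$ punctured at a point $a\ne0$
decreases the Kobayashi distance, and yet it runs into the puncture.

In this paper we replace completeness by a much weaker condition. We call
a holomorphic map $h:M\to N$ {\sl normal} if the maps $h\circ f$, with
$f\in\Hol(M,M)$, form a normal family (Definition \ref{def-normal}). Its
{\sl rank} is the largest rank of $dh_z$ for $z\in M$. Every holomorphic
map into a taut manifold is normal. We prove:

\begin{theorem}\label{main}
Let $M$ be a complex manifold of dimension $n$ which admits a normal map
of rank at least $n-1$, and let $d\in[1,+\infty]$.
\begin{enumerate}
\item Every Herglotz vector field of order $d$ on $M$ determines, through
\eqref{ode}, a unique evolution family of order $d$.
\item Every evolution family of order $d$ on $M$ satisfies \eqref{ode} for
a Herglotz vector field of order $d$, which is unique up to a null set of
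times.
\end{enumerate}
For $n\ge2$, both assertions fail on $\D^{n-2}\times\C^2$, which admits a
normal map of rank $n-2$.
\end{theorem}

By Lemma \ref{normal}, the theorem applies to:
\begin{itemize}
\item[(a)] every taut manifold, in particular every complete hyperbolic
manifold, and every domain in such a manifold;
\item[(b)] every bounded domain in $\C^n$, with no assumption of
pseudoconvexity or of boundary regularity;
\item[(c)] every relatively compact domain in a hyperbolic manifold;
\item[(d)] every manifold carrying $n-1$ bounded holomorphic functions
whose differentials are independent at one point.
\end{itemize}
The manifolds in (d) need not be hyperbolic. They include all domains in
$\D^{n-1}\times\C$, all complex surfaces with a non-constant bounded
holomorphic function, and all Riemann surfaces.

Both halves of Theorem \ref{main} come from one fact, Theorem
\ref{closed}: on such a manifold, a weak limit of semicomplete
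time-dependent vector fields is semicomplete. It also implies that the
infinitesimal generators form a closed convex cone and satisfy the Trotter
product formula (Corollary \ref{cone}). This was proved by Reich and
Shoikhet \cite{RS} for bounded convex domains and in \cite{AB} for
complete hyperbolic manifolds.

For a bounded domain, Theorem \ref{closed} can be deduced from the
theorems of Montel and Hurwitz, in the manner of H. Cartan's theorem on
limits of automorphisms. In general we join the approximating flows by a
continuous path of univalent maps. A normal map controls this path
transversally to its fibres, univalence controls it along one-dimensional
fibres, and the maximum principle deals with the critical set.

Our second result concerns the definition of evolution family. In
\cite{BCD1} the speed is bounded at each point separately, while in
\cite{BCD2, AB}, and here, it is bounded uniformly on compact sets. Arosio
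and Bracci \cite[Question 1]{AB} asked for simple conditions which imply
the uniform bound on a complete hyperbolic manifold, and gave one for
bounded balanced convex domains. We give one on every hyperbolic manifold.
Here $\dist$ is the distance of a Hermitian metric.

\begin{theorem}\label{points}
Let $M$ be a Kobayashi hyperbolic manifold of dimension $n$. Every
neighbourhood of a point $z_0\in M$ contains points $z_1,\dots,z_n$ with
the following property. A family $(\vp_{s,t})\subset\Hol(M,M)$ satisfying
{\rm EF1} and {\rm EF2} of Definition \ref{def-ef} is an evolution family
of order $d$ if and only if for every $T>0$ there is $k_T\in L^d([0,T])$
such that
\begin{equation}\label{test}
\dist(\vp_{s,t}(z_i),z_i)\le\int_s^tk_T(\xi)\,d\xi,
\qquad 0\le s\le t\le T,\quad i=0,\dots,n.
\end{equation}
In the unit ball of $\C^n$, no set of $n$ points has this property.
\end{theorem}

In particular, the pointwise and the uniform definitions agree on
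hyperbolic manifolds, and Theorem \ref{main} contains the main theorem of
\cite{BCD1} as stated there.

One natural question is not settled here. We do not know whether the
conclusions of Theorem \ref{main} hold on {\sl every} Kobayashi hyperbolic
manifold. A counterexample would have dimension $n\ge2$, and all its
normal maps would have rank at most $n-2$.

The paper is organized as follows. Section \ref{s-pre} contains the
lemmas on normal maps and on univalent maps. Section \ref{s-ef} is devoted
to the criterion in Theorem \ref{points}, and is not used afterwards. In
Section \ref{s-vf} we prove that semicompleteness passes to weak limits.
Sections \ref{s-vf-ef} and \ref{s-ef-vf} contain the proofs of assertions
(1) and (2) of Theorem \ref{main}. The examples which show that both
theorems are sharp are in Section \ref{s-ex}.

\section{Preliminaries on normal maps and univalent maps}\label{s-pre}

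Manifolds are connected and second countable. Throughout, $M$ is a complex
manifold of dimension $n\ge1$, endowed with a Hermitian metric $\|\cdot\|$
whose distance is $\dist$. We write $\rho_M$ for the Kobayashi
pseudodistance. Holomorphic maps do not increase it, and on compact sets
it is at most a constant times $\dist$. If $M$ is hyperbolic, $\rho_M$
induces the topology of $M$ and its balls are connected. We refer to
\cite{Abate, Kob} for these facts.

A family of holomorphic maps is {\sl normal} if every sequence in it has a
subsequence which converges locally uniformly or is compactly divergent. A
manifold $N$ is {\sl taut} if $\Hol(\D,N)$ is normal. In that case
$\Hol(M,N)$ is normal for every $M$. Complete hyperbolic manifolds are
taut (see \cite{Abate}).

\begin{definition}\label{def-normal}
A holomorphic map $h:M\to N$ is {\sl normal} if
$\{h\circ f:f\in\Hol(M,M)\}$ is a normal family.
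\end{definition}

Note that $dh_z$ attains the rank of $h$ outside a proper analytic subset
of $M$.

\begin{lemma}\label{normal}
Let $h:M\to N$ be holomorphic.
\begin{enumerate}
\item If $N$ is taut, or if $N$ is hyperbolic and $h(M)$ is relatively
compact, then $h$ is normal.
\item If $h$ and $h':M\to N'$ are normal, so is $(h,h'):M\to N\times N'$.
\item If $h$ is normal and $h\circ g_m\to F$ in $\Hol(M,N)$ for some
$g_m\in\Hol(M,M)$, then $F$ is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
The taut case of (1) is clear. The other case follows from Ascoli's
theorem, since the maps $h\circ f$ do not increase the Kobayashi
pseudodistance. For (2), extract a subsequence for each component; if one
component is compactly divergent, so is the pair. For (3), fix a complete
metric on $N$ and a compact exhaustion $(K_j)$ of $M$. Given
$f_j\in\Hol(M,M)$, choose $m(j)$ such that $h\circ g_{m(j)}\circ f_j$ is
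within $1/j$ of $F\circ f_j$ on $K_j$. The two sequences then converge, or
diverge compactly, along the same subsequences.
\end{proof}

{\sl Univalent} means holomorphic and injective. We use the following
standard consequence of Rouch\'e's theorem. Suppose that univalent maps
$f_j$ between manifolds of the same dimension converge locally uniformly
on an open set $U$ to a univalent map $f$. Then each compact subset of
$f(U)$ lies in $f_j(U)$ for large $j$, and $f_j^{-1}\to f^{-1}$ uniformly
on it.

\begin{lemma}\label{curve}
Let $R$ be a Riemann surface and let $v_j:\D\to R$ be univalent maps which
converge, uniformly on a neighbourhood $O$ of a point $\xi_0$, to a
univalent map $v$. Then $\{v_j(\xi)\}$ is relatively compact in $R$ for
every $\xi\in\D$.
\end{lemma}

\begin{proof}
Let $\xi\ne\xi_0$. Take a disc $D$ centred at $\xi_0$, with
$\overline D\subset O$ and $\xi\notin\overline D$. Take also a point
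$\xi'\in O\setminus\overline D$ and a closed coordinate disc
$E\subset v(D)$. For large $j$ we have $E\subset v_j(D)$, so $v_j$ maps
$\D\setminus\overline D$ into $R\setminus E$. The latter surface is
covered by the unit disc, and its Poincar\'e distance is complete. By the
Schwarz--Pick lemma, $v_j(\xi)$ stays at bounded distance from
$v_j(\xi')$, which converges to $v(\xi')\in R\setminus E$.
\end{proof}

\begin{lemma}\label{maxprinc}
Let $(f_\lambda)_{\lambda\ge1}$ be univalent self-maps of $M$ which depend
continuously on the real parameter $\lambda$. Let $A$ be a proper closed
analytic subset of $M$. Suppose that, as $\lambda\to\infty$, the maps
$f_\lambda$ converge locally uniformly on $M\setminus A$ to a univalent
map $f:M\setminus A\to M$. Then $\{f_\lambda(z):\lambda\ge1\}$ is
relatively compact in $M$ for every $z\in M$.
\end{lemma}

\begin{proof}
Let $B$ be a coordinate ball centred at $z$. A complex line through $z$
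and a point of $B\setminus A$ meets $A$ in a discrete subset of $B$. So it
contains a closed disc $\Delta\subset B$, centred at $z$, whose boundary
circle $\de\Delta$ misses $A$. Choose $\epsilon>0$ so that the closed
$\epsilon$-neighbourhood $\Delta_\epsilon$ of $\Delta$ lies in $B$.

The inverses $f_\mu^{-1}$ converge to $f^{-1}$ uniformly on a
neighbourhood of $f(\de\Delta)$. Hence we can fix $\mu$ such that
\[
f_\lambda(\zeta)\in f_\mu(B),\qquad
|f_\mu^{-1}(f_\lambda(\zeta))-\zeta|\le\epsilon
\qquad(\zeta\in\de\Delta,\ \lambda\ge\mu).
\]
The set $J=\{\lambda\ge\mu:f_\lambda(\Delta)\subset f_\mu(B)\}$ contains
$\mu$ and is open in $[\mu,\infty)$. If $\lambda\in J$, then
$f_\mu^{-1}\circ f_\lambda-\id$ is a holomorphic $\C^n$-valued map near
$\Delta$. By the maximum principle its norm is at most $\epsilon$ on
$\Delta$, and so $f_\lambda(\Delta)\subset f_\mu(\Delta_\epsilon)$. Since
$f_\mu(\Delta_\epsilon)$ is a compact subset of $f_\mu(B)$, the set $J$ is
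also closed. Thus $J=[\mu,\infty)$, and
$f_\lambda(z)\in f_\mu(\Delta_\epsilon)$ for all $\lambda\ge\mu$.
\end{proof}

We shall also need the following extension theorem.

\begin{theorem}[Royden \cite{Royden}]\label{royden}
Let $\gamma$ be a holomorphic embedding of a disc $\{|\xi|<a\}$, $a>1$,
into $M$. Then there is a univalent map $\Phi$, from a neighbourhood of
$\overline\D\times\{0\}$ in $\C\times\C^{n-1}$ to $M$, such that
$\Phi(\xi,0)=\gamma(\xi)$.
\end{theorem}

\section{Evolution families on hyperbolic manifolds}\label{s-ef}

The following definition, on any complex manifold, is that of
\cite{BCD2, AB}.

\begin{definition}\label{def-ef}
Let $d\in[1,+\infty]$. An {\sl evolution family of order $d$} on $M$ is a
family $(\vp_{s,t})_{0\le s\le t<+\infty}\subset\Hol(M,M)$ such that:
\begin{enumerate}
\item[EF1.] $\vp_{s,s}=\id$ for $s\ge0$;
\item[EF2.] $\vp_{s,t}=\vp_{u,t}\circ\vp_{s,u}$ for $0\le s\le u\le t$;
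\item[EF3.] to each compact $K\subset M$ and each $T>0$ corresponds a
non-negative $k_{K,T}\in L^d([0,T])$ with
\[
\dist(\vp_{s,u}(z),\vp_{s,t}(z))\le\int_u^tk_{K,T}(\xi)\,d\xi
\qquad(z\in K,\ 0\le s\le u\le t\le T).
\]
\end{enumerate}
\end{definition}

In the rest of this section $M$ is hyperbolic, and $f^m$ denotes the
$m$-th iterate of $f$. We begin with a form of Vitali's theorem.

\begin{lemma}\label{vitali}
If $f_j,f\in\Hol(M,M)$ and $f_j\to f$ pointwise on a non-empty open set,
then $f_j\to f$ locally uniformly on $M$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the interior of the set where $f_j\to f$, and let
$z\in\overline\Omega$. The $f_j$ do not increase $\rho_M$. Hence
$f_j(z)\to f(z)$, and for large $j$ they map a fixed ball around $z$ into
a bounded chart. By Montel's theorem and the identity principle,
$f_j\to f$ uniformly near $z$. So $\Omega$ is closed, and $\Omega=M$.
\end{proof}

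It is known that $n+1$ suitable fixed points force a self-map of $M$ to be
the identity; see Fridman, Ma and Vigu\'e \cite{FMV} and the references
there. We need a sequential version of this fact.

\begin{lemma}\label{determ}
Every neighbourhood of a point $z_0\in M$ contains points $z_1,\dots,z_n$
with the following property: if $f_j\in\Hol(M,M)$ and $f_j(z_i)\to z_i$
for $i=0,\dots,n$, then $f_j\to\id$ locally uniformly.
\end{lemma}

\begin{proof}
Take a bounded chart in which $z_0=0$. Let $\Omega$ be a Kobayashi ball
centred at $z_0$, such that the ball of twice its radius is relatively
compact in the chart. By the Cauchy estimates there are $C,\delta_0>0$
such that $|g(z)-dg_0(z)|\le C|z|^2$ for $|z|\le\delta_0$ and all
$g\in\Hol(\Omega,\Omega)$ with $g(0)=0$. Let $z_i=\delta e_i$ for
$1\le i\le n$, where $(e_i)$ is the standard basis, $0<\delta\le\delta_0$
and $C\delta\sqrt n\le1/2$.

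Suppose that $f_j(z_i)\to z_i$ for all $i$. For large $j$, the set
$f_j(\Omega)$ lies in the larger ball. Let $g$ be a limit of a subsequence
on $\Omega$. Since $\rho_M(g(z),z_0)\le\rho_M(z,z_0)$, we have
$g\in\Hol(\Omega,\Omega)$. All iterates of $g$ fix the points $z_i$.
Therefore $S=dg_0$ satisfies $|S^me_i-e_i|\le C\delta$, and so
$\|S^m-I\|\le1/2$, for all $m\ge0$. It follows that
$|(I+S+\dots+S^{m-1})v|\ge m|v|/2$ for every $v\in\C^n$. The identity
$S^m-I=(I+S+\dots+S^{m-1})(S-I)$ then gives $\|S-I\|\le1/m$ for all $m\ge1$.
Thus $S=I$, and $g=\id$ by Cartan's uniqueness theorem
\cite{Narasimhan}. Hence $f_j\to\id$ on $\Omega$, and Lemma \ref{vitali}
applies.
\end{proof}

Fix such points, and set $\omega(f)=\max_{0\le i\le n}\rho_M(f(z_i),z_i)$.
We now make Lemma \ref{determ} quantitative, by an iteration argument
which goes back to H. Cartan's work on automorphism groups (see
\cite{Narasimhan}). For the disc, an estimate of this kind is due to
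Christodoulou and Short \cite{CS}; compare also \cite[Lemma 2.2]{BCD1}.

\begin{proposition}\label{linear}
For every compact $K\subset M$ there are $C,\eta>0$ such that, if
$f\in\Hol(M,M)$ and $\omega(f)\le\eta$, then
$\dist(f(z),z)\le C\omega(f)$ for all $z\in K$.
\end{proposition}

\begin{proof}
We may assume that $K=\{|z|\le1\}$ in a chart which contains
$\{|z|\le4\}$. By Lemma \ref{determ} there is $\eta>0$ such that every
$g\in\Hol(M,M)$ with $\omega(g)\le\eta$ satisfies $|g(z)-z|\le1$ and
$\|dg_z-I\|\le1/2$ for $|z|\le2$.

Let $m\ge1$ satisfy $m\,\omega(f)\le\eta$. Since $f$ does not increase
$\rho_M$, we have $\omega(f^j)\le j\,\omega(f)\le\eta$ for $j\le m$. Let
$z\in K$ and $w=f(z)$, so that $|w|\le2$. Then
\[
|f^{j+1}(z)-f^j(z)-(w-z)|=|f^j(w)-f^j(z)-(w-z)|\le\tfrac12|w-z|
\]
for $0\le j<m$. Summing over $j$, we get
$\frac m2|w-z|\le|f^m(z)-z|\le1$. If $\omega(f)=0$, let $m\to\infty$.
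Otherwise take $m=\lfloor\eta/\omega(f)\rfloor$, which gives
$|f(z)-z|\le4\omega(f)/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{points}]
The last assertion is Example \ref{ex-ball}. For the first, take the
points of Lemma \ref{determ}. Condition EF3 with $u=s$ gives \eqref{test}.

Conversely, assume \eqref{test} and fix $T>0$. All times below are in
$[0,T]$. If $t-s$ is small, then $\omega(\vp_{s,t})$ is at most a constant
times $\int_s^tk_T$. So, by Proposition \ref{linear}, for every compact
$K$ there are $C_K,\sigma_K>0$ with
\begin{equation}\label{short}
\dist(\vp_{s,t}(z),z)\le C_K\int_s^tk_T(\xi)\,d\xi
\qquad(z\in K,\ 0\le t-s\le\sigma_K).
\end{equation}

We claim that $\vp_{s,t}(z)$ is continuous in $(s,t,z)$. At points with
$s=t$ this follows from \eqref{short}. Moreover, the maps $\vp_{s,t}$ do
not increase $\rho_M$, and
\[
\rho_M(\vp_{s,t}(z),\vp_{s',t}(z))\le\rho_M(\vp_{s,s'}(z),z)
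\qquad(s\le s'\le t).
\]
So it is enough to prove continuity in $t$ for fixed $s$ and $z$. Right
continuity follows from EF2 and \eqref{short}. For left continuity at
$t>s$, choose $u\in(s,t)$ so close to $t$ that the maps $\vp_{u,t'}$,
$u\le t'\le t$, send some open ball $B$ into one compact set. By EF2 and
\eqref{short}, $\vp_{u,t'}\to\vp_{u,t}$ on $B$ as $t'\uparrow t$. By Lemma
\ref{vitali} the same holds on $M$. Composing with $\vp_{s,u}$ proves the
claim.

Thus, for $K$ compact, the set
$K'=\{\vp_{s,t}(z):z\in K,\ 0\le s\le t\le T\}$ is compact. Divide $[u,t]$
into intervals shorter than $\sigma_{K'}$ and apply \eqref{short} on each
of them. This gives EF3 with $k_{K,T}=C_{K'}k_T$.
\end{proof}

\section{Weak holomorphic vector fields and their limits}\label{s-vf}

From now on $M$ is not assumed to be hyperbolic. For a vector field $X$
and a compact set $K$, we write $\|X\|_K=\sup_{z\in K}\|X(z)\|$. We denote
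by $\Gen(M)$ the set of {\sl infinitesimal generators}, that is, of
holomorphic vector fields whose trajectories exist for all positive times.

\begin{definition}\label{def-vf}
Let $d\in[1,+\infty]$. A {\sl weak holomorphic vector field of order $d$}
is a map $G:M\times[0,+\infty)\to TM$ such that:
\begin{enumerate}
\item[WHVF1.] $G(z,\cdot)$ is measurable for each $z\in M$;
\item[WHVF2.] $G(\cdot,t)$ is a holomorphic vector field for each
$t\ge0$;
\item[WHVF3.] $t\mapsto\|G(\cdot,t)\|_K$ belongs to
$L^d_{\rm loc}([0,+\infty))$ for each compact $K$.
\end{enumerate}
If moreover $G(\cdot,t)\in\Gen(M)$ for almost every $t$, then $G$ is a
{\sl Herglotz vector field of order $d$}. When the order is not mentioned,
it is $1$.
\end{definition}

For every continuous vector field $X$ on $K$, the function
$t\mapsto\|G(\cdot,t)-X\|_K$ is a countable supremum of measurable
functions. Hence $t\mapsto G(\cdot,t)|_K$ is a locally Bochner integrable
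map into the separable Banach space of continuous vector fields on $K$
(compare \cite[Lemma 4.7]{BCD1}).

We recall some facts from Carath\'eodory's theory; see \cite{CL} and
\cite[Sections 2 and 3]{BCD2}. The problem $\dot x=G(x,t)$, $x(s)=z$ is
uniquely solvable, locally, in both directions of time. Its maximal
forward solution $t\mapsto\vp_{s,t}(z)$ is defined on an interval
$[s,I(z,s))$. If the {\sl escaping time} $I(z,s)$ is finite, the solution
leaves every compact set. The sets
\[
U_{s,t}=\{z\in M:I(z,s)>t\}
\]
are open. The maps $\vp_{s,t}:U_{s,t}\to M$ are univalent, are jointly
continuous in $(s,t,z)$, and satisfy EF2 on $U_{s,t}$. If $K$ is compact
and $s,t$ range in a bounded interval, then $K\subset U_{s,t}$ as soon as
$t-s$ is small, and $\vp_{s,t}\to\id$ uniformly on $K$ as $t-s\to0$. The
field $G$ is {\sl semicomplete} if $U_{s,t}=M$ for all $s\le t$.

\begin{definition}
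Let $G_\nu,G$ be weak holomorphic vector fields. We say that $G_\nu\to G$
{\sl weakly} if:
\begin{enumerate}
\item for each compact $K$, the functions
$t\mapsto\|G_\nu(\cdot,t)\|_K$ are uniformly integrable on bounded
intervals;
\item $\int_0^tG_\nu(z,\xi)\,d\xi\to\int_0^tG(z,\xi)\,d\xi$ in $T_zM$ for
all $z$ and $t$.
\end{enumerate}
\end{definition}

By (1), the convergence in (2) is locally uniform in $t$. Weak convergence
holds in particular if
\begin{equation}\label{L1}
\int_0^T\|G_\nu(\cdot,t)-G(\cdot,t)\|_K\,dt\to0
\quad\text{for all $T>0$ and all compact $K$}.
\end{equation}
The first part of the next lemma is the classical averaging principle.

\begin{lemma}\label{depend}
Let $G_\nu\to G$ weakly.
\begin{enumerate}
\item Let $x:[a,b]\to M$ be a trajectory of $G$, let $t_0\in[a,b]$ and
$z_\nu\to x(t_0)$. For large $\nu$, the trajectory $x_\nu$ of $G_\nu$ with
$x_\nu(t_0)=z_\nu$ exists on $[a,b]$, and $x_\nu\to x$ uniformly.
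\item Suppose that the escaping time $T=I(z,s)$ for $G$ is finite. If
$x_\nu:[s,T]\to M$ are trajectories of $G_\nu$ with $x_\nu(s)\to z$, then
$\{x_\nu(T)\}$ has no convergent subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) After subdividing $[a,b]$, we may assume that $x$ takes values in
$\{|z|<1\}$, in a chart containing $K=\{|z|\le4\}$, and that
$\int_a^b\sup_K|G_\nu(\cdot,t)|\,dt<1$ for all $\nu$. For large $\nu$ the
curves $x_\nu$ then exist on $[a,b]$ and stay in $\{|z|\le3\}$. They are
equicontinuous by uniform integrability. Let $y$ be the uniform limit of a
subsequence.

For every step function $\tilde y$ we have
$\int_{t_0}^tG_\nu(\tilde y(\xi),\xi)\,d\xi\to
\int_{t_0}^tG(\tilde y(\xi),\xi)\,d\xi$. By the Cauchy estimates, the
Lipschitz constants of $G_\nu(\cdot,\xi)$ and $G(\cdot,\xi)$ on
$\{|z|\le3\}$ are bounded in $L^1([a,b])$. Approximating $y$ uniformly by
step functions, we can therefore pass to the limit in the integral
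equation for $x_\nu$. So $y$ is a trajectory of $G$ with $y(t_0)=x(t_0)$,
and $y=x$.

(2) Suppose that $x_\nu(T)\to w$ along a subsequence. Let $y$ be the
trajectory of $G$ with $y(T)=w$, defined on some interval
$[u,T]\subset(s,T]$ with $u<T$. By (1), applied to $y$ and to
$t\mapsto\vp_{s,t}(z)$, we get $y(u)=\lim x_\nu(u)=\vp_{s,u}(z)$. Hence
the trajectory of $z$ extends up to time $T$, a contradiction.
\end{proof}

We come to the central result of the paper.

\begin{theorem}\label{closed}
Suppose that $M$ admits a normal map of rank at least $n-1$. If the weak
holomorphic vector fields $G_\nu$ are semicomplete and $G_\nu\to G$
weakly, then $G$ is semicomplete, and the flow of $G_\nu$ converges
locally uniformly to that of $G$.
\end{theorem}

\begin{proof}
The last assertion follows from the first and Lemma \ref{depend}. Let
$\vp_{s,t}$, $U_{s,t}$ and $I(z,s)$ refer to $G$. Let $r\in\{n-1,n\}$ be
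the {\sl largest} rank of a normal map on $M$.

In Part (a) we interpolate the sequence by a path. In Part (b) we reduce
the theorem to a claim about regular points, which is proved in Parts (c)
and (d).

\smallskip
\textit{Part (a): a path of flows.} For $\lambda=\nu+\tau$, with $\nu\ge1$
an integer and $0\le\tau<1$, define
\[
G_\lambda(\cdot,t)=
\begin{cases}
G_{\nu+1}(\cdot,t)&\text{if }t<\tau/(1-\tau),\\
G_\nu(\cdot,t)&\text{if }t\ge\tau/(1-\tau).
\end{cases}
\]
Each $G_\lambda$ is semicomplete. Its flow is
$\psi^\lambda_{s,t}=\psi^\nu_{m,t}\circ\psi^{\nu+1}_{s,m}$, where $m$ is
the point of $[s,t]$ nearest to $\tau/(1-\tau)$. So the
$\psi^\lambda_{s,t}$ are univalent self-maps of $M$, and
$\psi^\lambda_{s,t}(z)$ is continuous in $(\lambda,s,t,z)$. Also,
$G_\lambda\to G$ weakly as $\lambda\to\infty$. By Lemma \ref{depend}(1),
\begin{equation}\label{conv}
\psi^\lambda_{s,t'}\to\vp_{s,t}\ \text{ locally uniformly on $U_{s,t}$,
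as $\lambda\to\infty$ and $t'\to t$}.
\end{equation}

Let $h:M\to N$ be normal, and suppose that $U_{s,t}\ne\emptyset$. By
\eqref{conv}, no sequence $h\circ\psi^\lambda_{s,t'}$ with
$(\lambda,t')\to(\infty,t)$ is compactly divergent, and all limits of such
sequences agree on $U_{s,t}$. Hence there is $h_{s,t}\in\Hol(M,N)$ such
that, as $(\lambda,t')\to(\infty,t)$,
\begin{equation}\label{hst}
\begin{gathered}
h\circ\psi^\lambda_{s,t'}\to h_{s,t}\ \text{ locally uniformly on all of }M,\\
h_{s,t}=h\circ\vp_{s,t}\ \text{ on }U_{s,t}.
\end{gathered}
\end{equation}
The map $h_{s,t}$ has the same rank as $h$, and it is normal by Lemma
\ref{normal}(3). If $s\le u\le t$, then $U_{s,u}$ and $U_{u,t}$ are
non-empty too, and
\begin{equation}\label{cocycle}
(h_{u,t})_{s,u}=h_{s,t},
\end{equation}
because the two sides agree on $U_{s,t}$.

\smallskip
\textit{Part (b): reduction to regular points.}

\textbf{Claim.} \textit{Let $h$ be a normal map of rank $r$, and let
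$U_{s,T}\ne\emptyset$. If the differential of $h_{s,T}$ has rank $r$ at
$z$, then $z\in U_{s,T}$.}

Assume the Claim, and let $U_{s,T}\ne\emptyset$. Then there is a proper
closed analytic set $A$ with $M\setminus A\subset U_{s,T}$. Suppose that
some $z\in M$ has $T'=I(z,s)\le T$. By \eqref{conv}, the maps
$\psi^\lambda_{s,T'}$ converge on $M\setminus A\subset U_{s,T'}$ to the
univalent map $\vp_{s,T'}$. By Lemma \ref{maxprinc}, the points
$\psi^\lambda_{s,T'}(z)$ stay in a compact set. This contradicts Lemma
\ref{depend}(2).

So $U_{s,T}=M$ whenever $U_{s,T}\ne\emptyset$. Every bounded interval can
be divided into finitely many intervals $[s,T]$ with
$U_{s,T}\ne\emptyset$. Hence $G$ is semicomplete.

It remains to prove the Claim. Suppose that it fails, so that
$T'=I(z,s)\le T$. By \eqref{cocycle} we may replace $h$ by $h_{T',T}$ and
$T$ by $T'$. We therefore assume that
\[
I(z,s)=T,
\]
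and we write $F=h_{s,T}$, $c=F(z)$, and $z_u=\vp_{s,u}(z)$ for
$s\le u<T$.

\smallskip
\textit{Part (c): the trajectory stays on leaves which meet a fixed
compact set.} Choose a neighbourhood $V$ of $c$ and a holomorphic map
$p:V\to\C^r$ such that $p(c)=0$ and $p\circ F$ is a submersion at $z$. Set
$q=p\circ h$ on $h^{-1}(V)$, and let $W$ be the open set where $q$ is a
submersion. By a {\sl leaf} we mean a connected component of a fibre of
$q|_W$. The leaves are closed in $W$. They are points if $r=n$, and
Riemann surfaces if $r=n-1$. (If $r=0$, then $n=1$ and $M$ is the only
leaf.)

Take coordinates $\zeta=(\zeta',\zeta'')\in\C^r\times\C^{n-r}$, centred at
$z$, with $\zeta'=p\circ F$. Let $B_j=\{|\zeta|<j\epsilon\}$, where
$\epsilon$ is so small that $\overline B_4$ lies in the chart and
$F(\overline B_4)\subset V$. For $\alpha=(\lambda,t)$, write
$g_\alpha=\psi^\lambda_{s,t}$ and
\[
\Theta_\alpha(\zeta)=\big(q(g_\alpha(\zeta)),\,\zeta''\big).
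\]
By \eqref{hst}, there are $\lambda_0$ and $t_0\in(s,T)$ such that the
following holds for all $\alpha$ in the connected set
$\Lambda=[\lambda_0,\infty)\times[t_0,T]$. The sets
$h(g_\alpha(\overline B_4))$ lie in one compact subset of $V$, and
\begin{equation}\label{theta}
|\Theta_\alpha-\id|\le\epsilon/2,\qquad\|d\Theta_\alpha-I\|\le1/2
\qquad\text{on }\overline B_3.
\end{equation}
By the contraction principle, $\Theta_\alpha$ has an inverse
$\theta_\alpha:B_2\to B_3$, which is $2$-Lipschitz and depends
continuously on $\alpha$. By \eqref{theta} we have
$g_\alpha(B_3)\subset W$, and by construction
\[
q\big(g_\alpha(\theta_\alpha(\zeta))\big)=\zeta'
\qquad(\zeta\in B_2,\ \alpha\in\Lambda).
\]
Since $\Lambda$ is connected, for each fixed $\zeta\in B_2$ all the points
$g_\alpha(\theta_\alpha(\zeta))$, $\alpha\in\Lambda$, lie on a single
leaf. Fix $\alpha_0\in\Lambda$, and consider the compact set
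\[
K=g_{\alpha_0}\big(\theta_{\alpha_0}(\overline B_1)\big)\subset W.
\]

Let $u\in[t_0,T)$, and let $\lambda\to\infty$. Then
$g_{(\lambda,u)}\to\vp_{s,u}$ uniformly near $z$. So $h(z_u)\in V$, and
\eqref{theta} shows that $z_u\in W$. Moreover,
\[
\Theta_{(\lambda,u)}(0)\to\zeta_u:=(q(z_u),0)\in\overline B_1.
\]
The maps $\theta_\alpha$ are $2$-Lipschitz, so
$\theta_{(\lambda,u)}(\zeta_u)\to0$, and therefore
$g_{(\lambda,u)}(\theta_{(\lambda,u)}(\zeta_u))\to z_u$. These points lie
on the leaf through $g_{\alpha_0}(\theta_{\alpha_0}(\zeta_u))\in K$, which
is closed in $W$. We have shown:
\begin{equation}\label{leaf}
\text{for every $u\in[t_0,T)$, the leaf through $z_u$ meets $K$.}
\end{equation}

If $r=n$, this says that $z_u\in K$ for all $u\in[t_0,T)$. That is
impossible, because $T$ is the escaping time. So the Claim holds in this
case.

\smallskip
\textit{Part (d): the case $r=n-1$.} Fix $u\in[t_0,T)$ so close to $T$
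that $K\subset U_{u,T}$ and $\vp_{u,T}(K)\subset W$. Let $L$ be the leaf
through $z_u$. By \eqref{leaf} there is a point $w\in L\cap K$. Put
$H=h_{u,T}$.

The map $(h,H)$ is normal by Lemma \ref{normal}(2), so its rank is at most
$r$. On $W$ the differential $dq$ has rank $r$, and $q$ factors through
$(h,H)$. Hence $\ker dq=\ker d(h,H)$ on $W$, and $H$ is constant on $L$.
By \eqref{hst} and \eqref{cocycle}, we have $H\circ\vp_{s,u}=F$ near $z$.
Thus $H\equiv c$ on $L$.

Consequently $Q=p\circ H$ is defined near $L$ and vanishes on $L$. It is a
submersion at $z_u$, because $Q\circ\vp_{s,u}=p\circ F$ near $z$. It is
also a submersion at $w$, because $Q=q\circ\vp_{u,T}$ near $w$. The points
of $L$ at which $Q$ is not a submersion form a proper analytic subset of
$L$, hence a discrete set. Its complement $L'$ is a connected Riemann
surface which contains $w$ and $z_u$.

A thin neighbourhood in $L'$ of a simple arc from $w$ to $z_u$ is
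conformally a disc. By Theorem \ref{royden} there is therefore a univalent
map $\Phi(\xi,\eta)$, from a neighbourhood of $\overline\D\times\{0\}$ in
$\C\times\C^{n-1}$ to $M$, such that
\[
\Phi(\overline\D\times\{0\})\subset L',\qquad
\Phi(\xi_0,0)=w,\qquad\Phi(\xi_1,0)=z_u
\]
for some $\xi_0,\xi_1\in\D$. Along $\overline\D\times\{0\}$, the map
$Q\circ\Phi$ vanishes and is a submersion. So its differential with
respect to $\eta$ is invertible there.

Let $f_\lambda=\psi^\lambda_{u,T}$. By \eqref{hst}, as $\lambda\to\infty$
we have $q\circ f_\lambda\circ\Phi\to Q\circ\Phi$ uniformly on a
neighbourhood of $\overline\D\times\{0\}$. By the implicit function
theorem, for large $\lambda$ there are holomorphic maps
$\eta_\lambda:\D\to\C^{n-1}$, tending uniformly to $0$, such that
\[
v_\lambda(\xi):=f_\lambda\big(\Phi(\xi,\eta_\lambda(\xi))\big)
\quad\text{satisfies}\quad q\circ v_\lambda\equiv0.
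\]
The map $q\circ f_\lambda\circ\Phi$ is a submersion along the graph of
$\eta_\lambda$, so $v_\lambda(\D)\subset W$. Thus $v_\lambda$ is a
univalent map from $\D$ into the smooth curve $\Gamma=\{q=0\}\cap W$,
which does not depend on $\lambda$.

Since $w\in U_{u,T}$, the maps $v_\lambda$ converge uniformly near $\xi_0$
to the univalent map $\vp_{u,T}\circ\Phi(\cdot,0)$. Near $\xi_0$ this map
takes values in $\Gamma$, because $\vp_{u,T}(w)\in W$. So, for large
$\lambda$, the $v_\lambda$ take values in the component of $\Gamma$ which
contains $\vp_{u,T}(w)$. By Lemma \ref{curve}, applied along the integers,
the points
\[
v_\nu(\xi_1)=\psi^\nu_{u,T}\big(\Phi(\xi_1,\eta_\nu(\xi_1))\big)
\]
stay in a compact set. But $\Phi(\xi_1,\eta_\nu(\xi_1))\to z_u$ and
$I(z_u,u)=T$. This contradicts Lemma \ref{depend}(2), and the Claim is
proved.
\end{proof}

For $X\in\Gen(M)$, let $(\phi^X_t)$ be the semigroup generated by $X$.

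\begin{corollary}\label{cone}
Suppose that $M$ admits a normal map of rank at least $n-1$. Then
$\Gen(M)$ is a convex cone, closed under locally uniform convergence. For
$X,Y\in\Gen(M)$ and $\tau>0$,
\[
\phi^{X+Y}_\tau=\lim_{\nu\to\infty}
\big(\phi^X_{\tau/\nu}\circ\phi^Y_{\tau/\nu}\big)^\nu
\]
locally uniformly on $M$.
\end{corollary}

\begin{proof}
Clearly $\Gen(M)$ is a cone. It is closed by Theorem \ref{closed}, applied
to vector fields which do not depend on $t$. Next, let $G_\nu(\cdot,t)$ be
equal to $2Y$ on the first half, and to $2X$ on the second half, of each
interval $[j\tau/\nu,(j+1)\tau/\nu)$. Then $G_\nu$ is semicomplete, its
flow from $0$ to $\tau$ is
$(\phi^X_{\tau/\nu}\circ\phi^Y_{\tau/\nu})^\nu$, and $G_\nu\to X+Y$
weakly. Theorem \ref{closed} gives the remaining assertions.
\end{proof}

\section{From Herglotz vector fields to evolution families}\label{s-vf-ef}

We now prove assertion (1) of Theorem \ref{main}, by freezing the vector
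field on short intervals. For closed semigroups of self-maps of the disc,
the link between frozen generators and evolution families is studied by
Gumenyuk, Hasebe and P\'erez \cite{GHP}.

\begin{theorem}\label{vf-to-ef}
Suppose that $M$ admits a normal map of rank at least $n-1$. Then every
Herglotz vector field $G$ of order $d$ is semicomplete, and its flow is
the only evolution family of order $d$ which satisfies \eqref{ode}.
\end{theorem}

\begin{proof}
Let $(K_\nu)$ be a compact exhaustion of $M$. Fix $\nu$, and write
$g(t)=G(\cdot,t)|_{K_\nu}$. For a partition of $[0,\nu)$ into equal
intervals $J$, consider
\[
\Sigma=\sum_J\frac1{|J|}\int_J\int_J\|g(t)-g(t')\|_{K_\nu}\,dt\,dt'.
\]
This quantity is subadditive in $g$ and is at most
$2\int_0^\nu\|g(t)\|_{K_\nu}\,dt$. If $g$ is continuous on $[0,\nu]$, it
tends to $0$ with the mesh. By density, the same is true for every Bochner
integrable $g$. Choose a partition with $\Sigma<1/\nu$.

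In each $J$, the points $t'$ at which $\int_J\|g(t)-g(t')\|_{K_\nu}\,dt$
does not exceed its mean over $J$ form a set of positive measure. Pick
such a point $t_J$ with $G(\cdot,t_J)\in\Gen(M)$. Define
$G_\nu(\cdot,t)=G(\cdot,t_J)$ for $t\in J$, and $G_\nu(\cdot,t)=0$ for
$t\ge\nu$. The flow of $G_\nu$ is a finite composition of elements of
semigroups, so $G_\nu$ is semicomplete. Moreover,
\[
\int_0^\nu\|G_\nu(\cdot,t)-G(\cdot,t)\|_{K_\nu}\,dt<1/\nu.
\]
Thus \eqref{L1} holds, and $G$ is semicomplete by Theorem \ref{closed}.

The flow $(\vp_{s,t})$ of $G$ satisfies EF1 and EF2. If $K$ is compact, so
is $K'=\{\vp_{s,t}(z):z\in K,\ 0\le s\le t\le T\}$. Estimating the length
of a trajectory, we get EF3 with $k_{K,T}(t)=\|G(\cdot,t)\|_{K'}$. The
family is unique because the trajectories are.
\end{proof}

\section{From evolution families to Herglotz vector fields}\label{s-ef-vf}

We first construct the vector field. This needs no hypothesis on $M$. It
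was done by means of measurable selections in \cite{BCD1, AB} and, for
taut manifolds and $d=\infty$, in \cite{BCD2}. Here we differentiate in a
Hilbert space instead. For the facts on vector-valued functions used in
this section, see \cite{DU}.

\begin{proposition}\label{field}
Let $(\vp_{s,t})$ be an evolution family of order $d$ on a complex
manifold $M$. Then $(\vp_{s,t})$ is the flow of a semicomplete weak
holomorphic vector field $G$ of order $d$. Any weak holomorphic vector
field which satisfies \eqref{ode} agrees with $G$ for almost every $t$.
\end{proposition}

\begin{proof}
Let $B_j=\{|z|<j\}$ in a chart which contains $\overline B_4$. By EF3, we
can cover $[0,+\infty)$ by countably many intervals $[a,b]$ with the
following property. For $t\in[a,b]$, the map $\vp_{a,t}$ sends
$\overline B_3$ into $B_4$, and it is so close to the identity there that
it is univalent on $B_2$ and $\vp_{a,t}(B_2)\supset B_1$.

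Again by EF3, $t\mapsto\vp_{a,t}|_{B_3}$ is an absolutely continuous curve
in the Hilbert space of square integrable holomorphic maps $B_3\to\C^n$.
Hence it has a derivative $\dot\vp_{a,t}$ for almost every $t\in(a,b)$. At
such a $t$, the difference quotients converge uniformly on $B_2$. On $B_1$
we have $\vp_{t,t+\epsilon}=\vp_{a,t+\epsilon}\circ\vp_{a,t}^{-1}$.
Therefore the limit
\begin{equation}\label{G}
G(z,t):=\lim_{\epsilon\to0^+}\frac{\vp_{t,t+\epsilon}(z)-z}{\epsilon}
=\dot\vp_{a,t}\big(\vp_{a,t}^{-1}(z)\big)
\end{equation}
exists uniformly for $z\in B_1$.

This limit is the initial velocity of the curve
$\epsilon\mapsto\vp_{t,t+\epsilon}(z)$, so it does not depend on the
chart. Cover $M$ by countably many balls $B_1$. We obtain a null set $Z$
such that \eqref{G} defines a holomorphic vector field $G(\cdot,t)$ on $M$
for all $t\notin Z$. Put $G(\cdot,t)=0$ for $t\in Z$.

The last expression in \eqref{G} is measurable in $t$, because
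$t\mapsto\dot\vp_{a,t}$ is measurable and $t\mapsto\vp_{a,t}^{-1}(z)$ is
continuous. By EF3, $\|G(\cdot,t)\|_K\le k_{K,T}(t)$ at every Lebesgue
point $t<T$ of $k_{K,T}$. So $G$ is a weak holomorphic vector field of
order $d$. The curve $t\mapsto\vp_{s,t}(z)$ is locally absolutely
continuous. By EF2 and \eqref{G}, its right derivative at any $t\notin Z$
is $G(\vp_{s,t}(z),t)$. Thus \eqref{ode} holds, and $G$ is semicomplete
with flow $(\vp_{s,t})$.

Suppose that $\tilde G$ also satisfies \eqref{ode}. For almost every $t$,
the fields $G(\cdot,t)$ and $\tilde G(\cdot,t)$ agree at $\vp_{0,t}(z)$
for all $z$ in a countable dense set. Hence they agree on $\vp_{0,t}(M)$.
This set is open, because a flow map is univalent. So they agree on $M$.
\end{proof}

Assertion (2) of Theorem \ref{main} is now a consequence of the following
converse to Theorem \ref{vf-to-ef}.

\begin{theorem}\label{ef-to-vf}
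Suppose that $M$ admits a normal map of rank at least $n-1$. Then every
semicomplete weak holomorphic vector field $G$ of order $d$ on $M$ is a
Herglotz vector field of order $d$.
\end{theorem}

\begin{proof}
Let $(K_m)$ be a compact exhaustion of $M$. Almost every $t_0\ge0$ is a
Lebesgue point of all the maps $t\mapsto G(\cdot,t)|_{K_m}$. Fix such a
point, and let $X=G(\cdot,t_0)$. Define a field of period $1/\nu$ by
\[
G_\nu(\cdot,t)=G(\cdot,\,t_0+t-j/\nu)
\qquad\text{for }j/\nu\le t<(j+1)/\nu,\quad j=0,1,\dots
\]
Its trajectories are obtained by concatenating pieces of trajectories of
$G$, so $G_\nu$ is semicomplete. For all $m$ and $T$,
\[
\int_0^T\|G_\nu(\cdot,t)-X\|_{K_m}\,dt\le
(T+1)\,\nu\int_{t_0}^{t_0+1/\nu}\|G(\cdot,t)-X\|_{K_m}\,dt,
\]
and the right-hand side tends to $0$. Thus $G_\nu\to X$ weakly, and
$X\in\Gen(M)$ by Theorem \ref{closed}.
\end{proof}

\section{Sharpness of the results}\label{s-ex}

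The first example proves the last assertion of Theorem \ref{main}.

\begin{example}\label{ex-shear}
Let $n\ge2$ and $M=\D^{n-2}\times\C^2$. The projection onto $\D^{n-2}$ is
a normal map of rank $n-2$. All the maps below act as the identity on that
factor. With coordinates $(x,y)$ on $\C^2$, the fields $X=y^2\,\de/\de x$
and $Y=x^2\,\de/\de y$ belong to $\Gen(M)$. Their flows are the shears
\[
\phi^X_t(x,y)=(x+ty^2,\,y),\qquad\phi^Y_t(x,y)=(x,\,y+tx^2).
\]

\textit{Assertion (1) fails.} Successively for $j=0,1,2,\dots$, let
$G(\cdot,t)$ be equal to $X$ during a time $2^{-j}$, and then to $Y$
during a time $2^{-j-2}$. These intervals fill $[0,5/2)$. Put
$G(\cdot,t)=0$ for $t\ge5/2$. Then $G$ is a Herglotz vector field of order
$\infty$, hence of every order. The $j$-th stage moves $(2^j,2^j)$ to
$(2^{j+1},2^j)$ and then to $(2^{j+1},2^{j+1})$. So the trajectory
starting from $(1,1)$ at time $0$ escapes at time $5/2$, and no evolution
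family satisfies \eqref{ode}.

\textit{Assertion (2) fails.} Let $\Psi_t=\phi^X_t\circ\phi^Y_t$ and
$\vp_{s,t}=\Psi_t\circ\Psi_s^{-1}$. This is an evolution family of every
order. Its vector field is
\[
G(\cdot,t)=X+(\phi^X_t)_*Y=(\phi^X_t)_*(X+Y).
\]
The field $X+Y$ has the trajectory $x=y=1/(1-\tau)$, $0\le\tau<1$, so it
is not in $\Gen(M)$. As $\phi^X_t$ is an automorphism,
$G(\cdot,t)\notin\Gen(M)$ for every $t$. By the uniqueness in Proposition
\ref{field}, no Herglotz vector field satisfies \eqref{ode}.
\end{example}

The second example proves the last assertion of Theorem \ref{points}. It
rests on the observation, used by Fridman and Ma \cite{FM}, that any $n$
points of the ball are fixed by a circle of automorphisms.

\begin{example}\label{ex-ball}
Any $n$ points of the unit ball $\B^n\subset\C^n$ lie on a complex affine
hyperplane. After an automorphism of $\B^n$, we may assume that it is
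$\{w_n=0\}$. Let $\beta:[0,+\infty)\to\R$ be continuous and nowhere
differentiable, and set
\[
\vp_{s,t}(w)=\big(w_1,\dots,w_{n-1},e^{i(\beta(t)-\beta(s))}w_n\big).
\]
This family satisfies EF1 and EF2. It fixes the given points, so
\eqref{test} holds at them with $k_T=0$. But $t\mapsto\vp_{0,t}(w)$ is not
absolutely continuous when $w_n\ne0$, so EF3 fails for every $d$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Abate} M. Abate, \textit{Iteration Theory of Holomorphic Maps on
Taut Manifolds}, Mediterranean Press, Rende, 1989.

\bibitem{AB} L. Arosio and F. Bracci, \textit{Infinitesimal generators and
the Loewner equation on complete hyperbolic manifolds}, Anal. Math. Phys.
\textbf{1} (2011), 337--350; arXiv:1112.3738.

\bibitem{BCD1} F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal,
\textit{Evolution families and the Loewner equation I: the unit disc},
J. Reine Angew. Math. \textbf{672} (2012), 1--37; arXiv:0807.1594.

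\bibitem{BCD2} F. Bracci, M. D. Contreras and S. D\'iaz-Madrigal,
\textit{Evolution families and the Loewner equation II: complex hyperbolic
manifolds}, Math. Ann. \textbf{344} (2009), 947--962; arXiv:0807.1715.

\bibitem{CS} A. Christodoulou and I. Short, \textit{A hyperbolic-distance
inequality for holomorphic maps}, Ann. Acad. Sci. Fenn. Math. \textbf{44}
(2019), 293--300.

\bibitem{CL} E. A. Coddington and N. Levinson, \textit{Theory of Ordinary
Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{DU} J. Diestel and J. J. Uhl, \textit{Vector Measures}, Math.
Surveys 15, Amer. Math. Soc., Providence, 1977.

\bibitem{FM} B. L. Fridman and D. Ma, \textit{Properties of fixed point
sets and a characterization of the ball in $\C^n$}, arXiv:math/0507574.

\bibitem{FMV} B. L. Fridman, D. Ma and J.-P. Vigu\'e, \textit{Fixed points
and determining sets for holomorphic self-maps of a hyperbolic manifold},
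arXiv:math/0510255.

\bibitem{GHP} P. Gumenyuk, T. Hasebe and J.-L. P\'erez, \textit{Loewner
theory for Bernstein functions I: evolution families and differential
equations}, arXiv:2206.04753.

\bibitem{HKM} H. Hamada, G. Kohr and J. R. Muir, \textit{Extensions of
$L^d$-Loewner chains to higher dimensions}, J. Anal. Math. \textbf{120}
(2013), 357--392.

\bibitem{Kob} S. Kobayashi, \textit{Hyperbolic Complex Spaces}, Springer,
Berlin, 1998.

\bibitem{Loewner} K. L\"owner, \textit{Untersuchungen \"uber schlichte
konforme Abbildungen des Einheitskreises. I}, Math. Ann. \textbf{89}
(1923), 103--121.

\bibitem{Narasimhan} R. Narasimhan, \textit{Several Complex Variables},
University of Chicago Press, Chicago, 1971.

\bibitem{RS} S. Reich and D. Shoikhet, \textit{Metric domains, holomorphic
mappings and nonlinear semigroups}, Abstr. Appl. Anal. \textbf{3} (1998),
203--228.

\bibitem{Royden} H. L. Royden, \textit{The extension of regular
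holomorphic maps}, Proc. Amer. Math. Soc. \textbf{43} (1974), 306--310.

\bibitem{Schramm} O. Schramm, \textit{Scaling limits of loop-erased random
walks and uniform spanning trees}, Israel J. Math. \textbf{118} (2000),
221--288.

\end{thebibliography}
\end{document}
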